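\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmx}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\arraystretch}{1.35}

\begin{document}
\title[Volterra lattices of all affine types]{Algebraic Integrability of the Volterra Lattices of All Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

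\begin{abstract}
We describe the general fiber of the momentum map of Bogoyavlensky's Volterra lattice for every affine Dynkin diagram. It is the complement of a divisor in an explicit commutative algebraic group, on which the flows are linear. For a simply laced diagram the group is a hyperelliptic Jacobian or an extension of one, and the divisor has one summand for each node, whose class is the mark of the node times the theta class. For $A_{n-1}^{(1)}$ this is the theorem of Fernandes and Vanhaecke on the periodic Volterra lattice. As an application we find all diagrams whose lattice is algebraic completely integrable. They form four infinite families, which include type $D$ but not type $E$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the complex level sets of the Volterra lattices attached to affine Dynkin diagrams. The model case is the periodic lattice
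\begin{equation}\label{KM}
\dot a_i=a_i(a_{i-1}-a_{i+1}),\qquad i\in\Z/n .
\end{equation}
Fernandes and Vanhaecke \cite{FV} proved that it is \emph{algebraic completely integrable} (a.c.i.): each component of the general fiber of its momentum map is an open subset of an Abelian variety, on which the flows are linear. They showed that this variety is a Prym variety, isomorphic to a hyperelliptic Jacobian, and that the missing divisor consists of $n$ translates of the theta divisor.

Bogoyavlensky \cite{Bog} generalized \eqref{KM} as follows. Let $S$ be an affine Dynkin diagram, with marks $k_i$ as in \cite{Kac}. We allow twisted diagrams, and we ignore arrows and multiplicities of edges. Let $c=(c_{ij})$ be a skew-symmetric matrix with $c_{ij}\ne0$ exactly when $i$ and $j$ are adjacent. For the bracket $\{b_i,b_j\}=c_{ij}$, the Hamiltonian $\log H$, where $H=\prod b_i^{k_i}$, gives the equations $\dot b_i=\sum_j c_{ij}k_j/b_j$. The variables $x_{ij}=c_{ij}/(b_ib_j)$ then satisfy
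\begin{equation}\label{BV}
\dot x_{ij}=-x_{ij}\sum_{l}k_l(x_{il}+x_{jl}).
\end{equation}
This is the \emph{Volterra lattice of type $S$}. For the cycle $A_{n-1}^{(1)}$ it is \eqref{KM}, with $a_i=x_{i,i+1}$. For a cycle of even length, $c$ fixes the value of the first integral $a_1a_3\cdots/a_2a_4\cdots$, and we count $c$ among the data that are taken to be general. We omit $A_1^{(1)}$, for which \eqref{BV} is trivial, and $D_4^{(3)}$, which has the same lattice as $C_2^{(1)}$.

The groups that replace the Prym varieties of \cite{FV} are listed in Table 1. There $q$ is a polynomial in $z$ that depends on the fiber, and $J$ is the Jacobian of the smooth complete curve $s^2=R(z)$. The group $J_\infty$ is the generalized Jacobian obtained by identifying the two points at infinity of this curve; it is an extension of $J$ by $\C^*$.

\begin{table}[ht]
\centering
Table 1\\ \medskip
\begin{tabular}{|l|ccc|cc|}
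\hline
$S$&$g=\dim G$&$R(z)$&$\deg q$&$G$, $n$ even&$G$, $n$ odd\\
\hline
$A_{n-1}^{(1)}$, $n\ge3$&$\lfloor (n-1)/2\rfloor$&$q^2-4z^n$&$\lfloor n/2\rfloor$&$J$&$J$\\
$D_{n+2}^{(1)}$, $n\ge2$&$\lceil n/2\rceil$&$z(q^2-4z^n)$&$\lceil n/2\rceil$&$J$&$J$\\
$A_{2n+1}^{(2)}$, $n\ge2$&$\lceil n/2\rceil$&$z(q^2-4z^n)$&$\lfloor n/2\rfloor$&$J$&$J_\infty$\\
$C_n^{(1)}$, $n\ge2$&$\lfloor n/2\rfloor$&$z(q^2-4z^n)$&$\lfloor n/2\rfloor$&$J_\infty$&$J$\\
$B_n^{(1)}$, $n\ge3$&$\lfloor n/2\rfloor$&&&$(\C^*)^g$&$(\C^*)^g$\\
$A_{2n}^{(2)}$, $n\ge1$&$\lceil n/2\rceil$&&&$(\C^*)^g$&$(\C^*)^{g-1}\times\C$\\
$D_{n+1}^{(2)}$, $n\ge2$&$\lfloor n/2\rfloor$&&&$(\C^*)^g$&$(\C^*)^g$\\
\hline
$G_2^{(1)}$&1&&&\multicolumn{2}{c|}{$\C$}\\
$E_6^{(2)}$&2&$q^3+z^4$&1&\multicolumn{2}{c|}{$J_\infty$}\\
$F_4^{(1)}$&2&$q(q^2+z^3)$&1&\multicolumn{2}{c|}{$J_\infty$}\\
$E_6^{(1)}$&3&$q^3+z^4$&2&\multicolumn{2}{c|}{$J_\infty$}\\
$E_7^{(1)}$&3&$q(q^2+z^3)$&2&\multicolumn{2}{c|}{$J_\infty$}\\
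$E_8^{(1)}$&4&$q^3+z^5$&2&\multicolumn{2}{c|}{$J_\infty\times\C$}\\
\hline
\end{tabular}
\end{table}

The momentum map $\mu$ is defined in Section \ref{lattices}, and the $x_{ij}$ embed its general fiber in the phase space of \eqref{BV}. Our main result is the following.

\begin{thmx}
Let $S$ be an affine Dynkin diagram and let $G$ be as in Table 1.
\begin{enumerate}
\item[(a)] The general fiber of $\mu$ is isomorphic to the complement of a divisor in $G$. The Hamiltonian vector fields of $\mu$ correspond to the translation invariant vector fields.
\item[(b)] If $S$ is simply laced, this divisor is a sum $\sum_{i\in S}\D_i$ of reduced divisors without common components, and $\D_i$ is algebraically equivalent to $k_i$ times the pull-back of the theta divisor of $J$.
\item[(c)] A very general trajectory of \eqref{BV} is Zariski dense in its fiber. The lattice is a.c.i., for this or for any other choice of first integrals, if and only if $S$ is
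\[
A_{n-1}^{(1)},\qquad D_{n+2}^{(1)},\qquad C_n^{(1)}\ (n\text{ odd}),\qquad\text{or}\qquad A_{2n+1}^{(2)}\ (n\text{ even}).
\]
\end{enumerate}
\end{thmx}

Thus every lattice is a.c.i.\ in the generalized sense, in which arbitrary commutative algebraic groups are allowed, and by (c) the non-compact groups cannot be avoided. When $G=J$ and $k_i=1$, the divisor $\D_i$ is a translate of the theta divisor. Part (b) for the cycle is the result of \cite{FV}, which we quote; everything else is proved below. We also linearize every solution of \eqref{BV}, general or not (Proposition \ref{linear}). We do not decide when $\D_i$ is irreducible. For the diagrams that are not simply laced we describe the missing divisor as a union of theta loci, but we do not count its components.

The main tool is a Lax operator whose spectral parameter lies in the plane. It is equivariant for a finite group $\Gamma\subset SL(2,\C)$ given by the McKay correspondence, and $G$ is the Picard group of the quotient of the spectral curve by $\Gamma$. Section 2 collects what we need about such curves. In Section 3 we construct the Lax operator and linearize the flows. Parts (a) and (c) are proved in Section 4, and part (b) in Section 5. The last section works out two small diagrams.

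We close with a note on earlier work. The marked graphs $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ and $A_{2n+1}^{(2)}$ are those of the finite diagrams of types $A$, $B$ and $D$. The first lattice was solved in \cite{KM,Mos}, and the other two were related to systems of Toda type in \cite{DF,DK}. The results of \cite{FV} were extended to longer range interactions in \cite{Ino} and to spectral curves with cyclic automorphisms in \cite{IVY}. We know of no earlier description of the fibers of the periodic lattices outside type $A$. Part (b) is the analogue of the description of the Toda divisors by Adler and van Moerbeke \cite{AvM}. The link between determinantal representations and line bundles is classical \cite{Bea}, and was applied to dimer models in \cite{KO,GI}. The cohomological method of linearization follows \cite{Gri}, and generalized Jacobians of spectral curves occur in \cite{Gav}. The elimination used in Lemma \ref{infinity} is a form of Moser's passage from Volterra to Toda \cite{Mos}.

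\section{Invariant plane curves}

In this section we place each diagram in a McKay graph, and we relate equivariant pencils of matrices to line bundles on the quotient of a plane curve.

\subsection{McKay graphs and equivariant pencils}

Let $\Gamma\subset SL(2,\C)$ be a finite group of order at least $3$, acting on $W=\C^2$ with coordinates $X,Y$. The nodes of its McKay graph are the irreducible representations $\rho_i$. Two nodes are adjacent when $\rho_i$ occurs in $W\otimes\rho_j$, and it then occurs once. This graph is a simply laced affine diagram with marks $\dim\rho_i$ \cite{McK}.

Table 2 exhibits every $S$ as a connected full subgraph of a McKay graph, with $k_i=\dim\rho_i$. We write $h=\sum k_i$. The symbol $2^m$ stands for a path of $m$ nodes with mark $2$, and $(1,1)$ for a pair of leaves. The subgraph always contains the trivial representation, which we call node $0$. When $S$ is a tree, node $0$ is a leaf and $-1\in\Gamma$. The number $d$ is defined below; two values refer to $n$ even and $n$ odd.

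\begin{table}[ht]
\centering
Table 2\\ \medskip
\begin{tabular}{|l|llcc|}
\hline
$S$&marks&$\Gamma$&$h$&$d$\\
\hline
$A_{n-1}^{(1)}$&whole graph&cyclic, order $n$&$n$&\\
$D_{n+1}^{(2)}$&$1^{n+1}$&cyclic, large even order&$n+1$&$1,\ 0$\\
$D_{n+2}^{(1)}$&$(1,1),2^{n-1},(1,1)$&binary dihedral, order $4n$&$2n+2$&$2,\ 0$\\
$A_{2n+1}^{(2)}$&$(1,1),2^{n-1},1$&binary dihedral, order $4n$&$2n+1$&$1$\\
$C_n^{(1)}$&$1,2^{n-1},1$&binary dihedral, order $4n$&$2n$&$0$\\
$B_n^{(1)}$&$(1,1),2^{n-1}$&binary dihedral, large order&$2n$&$0,\ 2$\\
$A_{2n}^{(2)}$&$1,2^n$&binary dihedral, large order&$2n+1$&$1,\ -1$\\
$G_2^{(1)}$&$1,2,3$&binary tetrahedral&6&2\\
$E_6^{(2)}$&$1,2,3,2,1$&binary tetrahedral&9&1\\
$E_6^{(1)}$&whole graph&binary tetrahedral&12&0\\
$F_4^{(1)}$&$1,2,3,4,2$&binary octahedral&12&0\\
$E_7^{(1)}$&whole graph&binary octahedral&18&2\\
$E_8^{(1)}$&whole graph&binary icosahedral&30&2\\
\hline
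\end{tabular}
\end{table}

The binary dihedral group of order $4n$ has a diagonal subgroup of order $2n$. For this subgroup the nodes with mark $2$ have weights $\pm1,\dots,\pm(n-1)$, two leaves have weight $0$, and two have weight $n$. In $A_{2n+1}^{(2)}$ we omit a leaf of weight $n$, and in $C_n^{(1)}$ a leaf of each weight.

We recall Klein's description of the invariants. For the cyclic group of order $n$ they are generated by $z=XY$, $X^n$ and $Y^n$. For the other groups they are generated by three forms $z,y,s$, with the following degrees and relation:
\begin{equation}\label{klein}
\begin{array}{lll}
\text{dihedral}&4,\ 2n,\ 2n+2\qquad&s^2=z(y^2-4z^n),\\
\text{tetrahedral}\qquad&6,\ 8,\ 12&s^2=y^3+z^4,\\
\text{octahedral}&8,\ 12,\ 18&s^2=y(y^2+z^3),\\
\text{icosahedral}&12,\ 20,\ 30&s^2=y^3+z^5.
\end{array}
\end{equation}
In the dihedral case $z=X^2Y^2$ and $y=X^{2n}+Y^{2n}$. In the tetrahedral case $z$ is the only semi-invariant of degree $6$, up to a factor, and its zeros form one orbit in $\PP^1$. Its square is proportional to the octahedral form $y$. We denote by $\I_m$ the space of invariant polynomials of degree at most $m$. In every case the number $g$ of Table 1 equals $\dim\I_{h-3}$.

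Put $V=\bigoplus_{i\in S}\rho_i$, a space of dimension $h$. Let $\RR$ be the space of equivariant linear maps $N:W\to\End V$, written $N=XN_1+YN_2$. The block $N_{ij}$ vanishes unless $i$ and $j$ are adjacent, and it then varies in a one-dimensional space. Since $\Gamma\subset SL(2,\C)$, Schur's lemma lets us define numbers $x_{ij}(N)$ by
\begin{equation}\label{xij}
(N_1)_{ij}(N_2)_{ji}-(N_2)_{ij}(N_1)_{ji}=k_j\,x_{ij}(N)\Id_{\rho_i}.
\end{equation}
Taking traces gives $x_{ij}=-x_{ji}$. The trace of the left side is the restriction to invariants of a non-degenerate invariant pairing, so $x_{ij}(N)\neq0$ exactly when both $N_{ij}$ and $N_{ji}$ are non-zero. Let $\RR^\times$ be the set where this holds for all edges. The group $T=(\C^*)^S$ of equivariant automorphisms of $V$ acts by conjugation, and $\RR^\times/T$ is a torus. For a tree the $x_{ij}$ are coordinates on it.

If $S$ is bipartite we split $V=V_+\oplus V_-$ according to the two colors, with $\rho_0\subset V_+$, and we write
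\[
N=\begin{pmatrix}0&A\\ B&0\end{pmatrix},\qquad d=\dim V_+-\dim V_- .
\]
Up to the sign of $d$, these definitions apply to any subtree of a McKay graph.

\begin{lma}\label{kronecker}
Let $N\in\RR^\times$, for a subtree of a McKay graph. If $d\ne0$, then $A(v)$ and $B(v)$ have maximal rank for every $v\ne0$. If $d=0$, then $\det A$ and $\det B$ are non-zero semi-invariants.
\end{lma}

\begin{proof}
By Kronecker's theorem \cite[Ch.~VIII]{ARS}, the pencil $B$ is a direct sum of indecomposable pencils of three kinds: non-square and surjective for all $v\neq 0$; square with non-zero determinant; non-square and injective for all $v\neq0$. There are no non-zero morphisms from a pencil of one kind to a pencil of a later kind. So the sum of the summands of the first kind, and the sum of those of the first two kinds, are canonical subpencils, and $\Gamma$ preserves them. Averaging a projector onto either one gives an equivariant idempotent endomorphism of $B$. An equivariant endomorphism is a scalar on each $\rho_i$, and these scalars agree at adjacent nodes. The idempotent is therefore $0$ or $1$, and only one kind occurs. The sign of $d$ tells which. The same argument applies to $A$.
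\end{proof}

\subsection{The Picard group of the quotient}

Let $\Gamma$ act on $\PP^2=\PP(W\oplus\C)$, with invariant third coordinate $Z$, and let $\ell$ be the line $Z=0$. Take $P\in\I_h$ with $P(0)\neq0$, and let $C$ be the curve of degree $h$ defined by $Z^hP(X/Z,Y/Z)$. It contains $\ell$ with multiplicity $h-\deg P$. We put
\[
\pi:C\to C'=C/\Gamma,\qquad G=\Pic^0(C')=H^1(C',\OO)/H^1(C',\Z).
\]
We use the following standard facts; see \cite[\S9.2]{BLR} for the first.
\begin{enumerate}
\item[(P1)] $G$ consists of the line bundles of degree zero on every component. Its quotient by its unipotent radical is $\Pic^0$ of the seminormalization of the reduced curve.
\item[(P2)] Restriction to a subcurve is surjective on $H^1(\OO)$ and on $H^1(\Z)$. Hence it is surjective on $\Pic^0$, with connected kernel.
\item[(P3)] An equivariant line bundle on $C$ descends to $C'$ if the stabilizers act trivially on its fibers, and the descent is unique. Only points of $\ell$ can have non-trivial stabilizers in $C$.
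\end{enumerate}

By Serre duality the Lie algebra $H^1(C,\OO)^\Gamma$ of $G$ is dual to $\I_{h-3}$, a polynomial $f$ corresponding to the residue of $f\,dX\wedge dY/P$. For $w\in W$ with $P(w)\ne0$, put $X_w=X-w_1Z$ and $Y_w=Y-w_2Z$. The sets $X_w\neq0$ and $Y_w\ne0$ cover $C$, and the cocycle $Z^2/(X_wY_w)$ defines a class $\theta_w\in H^1(C,\OO)$. Its value on $f$ is the residue at $w$ of $f\,dX\wedge dY/(X_wY_wP)$. So its average over $\Gamma$ is the functional
\begin{equation}\label{xi}
\xi_w:\ f\mapsto f(w)/P(w),\qquad f\in\I_{h-3}.
\end{equation}
The $\xi_w$ span the Lie algebra of $G$. The class $\theta_0$ is already invariant, and we denote it by $\xi$.

\subsection{The theta divisors}

For $N\in\RR$ we take $P=\det(\Id-N)$ and define the \emph{spectral sheaf} $F$, an equivariant sheaf on $C$, by
\[
0\to V\otimes\OO(-1)\xrightarrow{\ Z-N\ }V\otimes\OO\to F\to0 .
\]
Isomorphisms between such sheaves are understood to be equivariant. For $\eta\in G$ we write $F\otimes\eta$ for $F\otimes\pi^*\eta$. For each irreducible representation $\rho$ of $\Gamma$ let
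\[
F_\rho=(\pi_*F(-1)\otimes\rho^*)^\Gamma,\qquad
\Theta_\rho=\{\eta\in G\mid H^0(C',F_\rho\otimes\eta)\ne0\}.
\]
The sheaf $F(-1)$ has no cohomology. Hence $\Theta_\rho$ is an effective divisor, possibly zero, that misses the origin. It is cut out by the canonical section of the inverse determinant of cohomology. We put $G^\circ=G\setminus\bigcup_\rho\Theta_\rho$.

\begin{prp}\label{inverse}
The sheaf $F\otimes\eta$ is the spectral sheaf of some $N_\eta\in\RR$ if and only if $\eta\in G^\circ$. The pencil $N_\eta$ is unique up to $T$, it has the same polynomial $P$, and locally it can be chosen to depend regularly on $\eta$.
\end{prp}

\begin{proof}
By \cite[Prop.~1.11]{Bea}, a Cohen--Macaulay sheaf $F'$ of dimension one on $\PP^2$ has a resolution $0\to V_1\otimes\OO(-1)\to V_0\otimes\OO\to F'\to0$ if and only if $H^0(F'(-1))=H^1(F'(-1))=0$. For $F'=F\otimes\eta$ this means $\eta\in G^\circ$. The resolution is formed by the evaluation map $H^0(F')\otimes\OO\to F'$ and its kernel, so it is functorial, equivariant and compatible with flat families. Since $G^\circ$ is connected, $V_0\cong V_1\cong V$ as representations. The determinant generates the Fitting ideal of $F'$, which is that of $F$. As $P(0)\ne0$, the coefficient of $Z$ is invertible, and we use it to identify $V_1$ with $V_0$.
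\end{proof}

\begin{lma}\label{class}
Suppose that the affine curve $P=0$ is smooth and that its quotient by $\Gamma$ is irreducible. Let $\tilde C$ be the smooth completion of the quotient, with Jacobian $J$ and theta divisor $\Theta$. Then $\OO(\Theta_\rho)$ is the pull-back of a line bundle on $J$ that is algebraically equivalent to $(\dim\rho)\,\Theta$.
\end{lma}

\begin{proof}
The sheaf $F_\rho$ has rank $\dim\rho$ along the image of $\tilde C$. In the Grothendieck group of $C'$ it is therefore a sum of $\dim\rho$ direct images of line bundles on $\tilde C$ of Euler characteristic zero, plus multiples of structure sheaves of points and of the rational curve $\ell/\Gamma$, if this is a component. The determinant of cohomology is additive. Normalize the Poincar\'e bundle at a point of $\tilde C$. Then each line bundle contributes the pull-back of a translate of $\Theta$, and the other terms contribute pull-backs of elements of $\Pic^0(J)$.
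\end{proof}

\section{The Volterra lattices}\label{lattices}

We now construct the momentum map and show that its flows act on the spectral sheaf by tensor product.

\subsection{Lax operator and momentum map}

Choose $M\in\RR^\times$ with $x_{ij}(M)=c_{ij}$. From now on $A$ and $B$ denote the blocks of $M$. Let $D\in\End V$ be multiplication by $b_i$ on $\rho_i$, and put
\[
L=ZD-M,\qquad P_b(v)=\det(D-M(v)),\qquad \mu(b)=(P_b,\ b\bmod\im c).
\]
The polynomial $P_b(v)$ is invariant in $v$ and homogeneous of degree $h$ in $(b,v)$, and $P_b(0)=H$. The second component of $\mu$ lists the linear Casimirs. The pencil $N=D^{-1}M$ has $x_{ij}(N)=c_{ij}/(b_ib_j)$ and spectral sheaf $F=\coker L$. We write $\kappa(b)$ for its class in $\RR^\times/T$.

For an odd cycle $\kappa$ is an embedding. For bipartite $S$ the fibers of $\kappa$ are the orbits of the scaling $b_i\mapsto t^{\pm1}b_i$, where the sign is the color of $i$. This scaling preserves the bracket and multiplies $P_b$ by $t^d$. There are three cases in which $d=0$ and $c$ is invertible: the even cycles, and $C_n^{(1)}$ and $D_{n+1}^{(2)}$ with $n$ odd. In these \emph{quotient cases} we take as phase space $\K$ the quotient of $(\C^*)^S$ by the scaling. Otherwise we take $\K=(\C^*)^S$.

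For a tree, the rank of $c$ is twice the largest number of disjoint edges. For a cycle it is $2\lfloor n/2\rfloor$. Passing to the quotient lowers it by $2$. A comparison with Table 1 shows that \emph{the Poisson structure of $\K$ has constant rank $2g$}. Moreover, \emph{$\kappa$ embeds the general fiber of $\mu$}. Indeed, if $S$ is bipartite and we are not in a quotient case, $\mu$ has a component of weight $\pm1$ for the scaling: a linear Casimir supported on one color, or $H$ for $A_{2n}^{(2)}$ with $n$ odd. On a fiber, $\kappa$ is determined by the $x_{ij}$.

\begin{lma}\label{degree}
If $S$ is a tree, then $\deg P_b\le h-|d|$. If $S$ has a full subtree $S'$ with $d(S')=0$, whose marks add up to $h'$, then for general $b$ the homogeneous part of $P_b$ of degree $h'$ is non-zero.
\end{lma}

\begin{proof}
The rank of $M$ is at most $h-|d|$. The coefficient of $\prod_{j\notin S'}b_j^{k_j}$ in $P_b$ is the corresponding polynomial for $S'$, which has degree $h'$ by Lemma \ref{kronecker}.
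\end{proof}

\subsection{The flows and their linearization}

For $Q\in\End V$ put $E(Q)=M_1QM_2-M_2QM_1$, and let $\bar Q$ be the average of the conjugates of $Q$ under $\Gamma$. The map $E$ is equivariant, and by \eqref{xij} the operator $E(\bar Q)$ is multiplication by $\sum_jc_{ij}\tr Q_{jj}$ on $\rho_i$. Now let $Q=(D-M(w))^{-1}$. Then $\tr Q_{jj}=\partial\log P_b(w)/\partial b_j$, so the Hamiltonian vector field of $\log P_b(w)$ is $\dot D=E(\bar Q)$. In terms of $N=D^{-1}M$ it reads
\begin{equation}\label{flow}
\dot N=-(N_1\bar Q'N_2-N_2\bar Q'N_1)N,\qquad Q'=(\Id-N(w))^{-1}.
\end{equation}
This formula defines a $T$-invariant vector field $\X_w$ on the part of $\RR$ where $Q'$ exists. The field $\X_0$ is the Volterra lattice.

Since $L=ZQ^{-1}-X_wM_1-Y_wM_2$, we have the two identities
\begin{equation}\label{lax}
X_wE(Q)=M_2QL-LQM_2,\qquad Y_wE(Q)=LQM_1-M_1QL .
\end{equation}
They give $\tr(L^{-1}E(Q))=0$. As $\bar Q$ is the average of the matrices $Q$ for the points of the orbit $\Gamma w$, the flow preserves $\det L$. Hence $\{P_b(v),P_b(w)\}=0$, and the components of $\mu$ are in involution. By an \emph{orbit} we mean an orbit of the commuting local flows of the $\X_w$.

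\begin{prp}\label{linear}
Let $S$ be any connected full subgraph of a McKay graph, and let $N\in\RR^\times$. Then $\eta\mapsto N_\eta$ defines a morphism $\Psi:G^\circ\to\RR^\times/T$, which takes the invariant vector field $\xi_w$ to $\X_w$. Its image is the orbit of the class of $N$.
\end{prp}

\begin{proof}
We apply \eqref{lax} with $D=\Id$ and $M=N_\eta$. Let $\epsilon^2=0$ and $L_\epsilon=L+\epsilon ZE(Q)$. On the open sets $X_w\neq0$ and $Y_w\neq0$ we get $L_\epsilon=(\Id+\epsilon U_a)L(\Id-\epsilon U'_a)$, $a=1,2$, where the $U'_a$ are regular and
\[
U_1=\frac{Z}{X_w}M_2Q,\qquad U_2=-\frac{Z}{Y_w}M_1Q,\qquad
U_1-U_2=\frac{Z}{X_wY_w}(Z-LQ).
\]
So $\Id+\epsilon U_a$ trivializes the deformation $\coker L_\epsilon$ on each of the two sets, and the trivializations differ by the scalar $1+\epsilon Z^2/(X_wY_w)$. Thus the class of the deformation in $\Ext^1(F\otimes\eta,F\otimes\eta)$ is the image of $\theta_w$. This class is linear and equivariant in $E(Q)$. By averaging, $E(\bar Q)$ gives the equivariant deformation defined by $\xi_w$. The resolution is functorial, so the derivative of $N_\eta$ along $\xi_w$ is \eqref{flow}, up to infinitesimal conjugation by $T$.

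In particular the derivative of $x_{ij}(N_\eta)$ along any $\xi_w$ is a regular multiple of $x_{ij}(N_\eta)$. This function therefore has no zeros on $G^\circ$, and $N_\eta\in\RR^\times$. The image of $\Psi$ lies in one orbit because $G^\circ$ is connected. Replacing $N$ by $N_\eta$ composes $\Psi$ with a translation, so the images for different $N$ are equal or disjoint. The set of times that a trajectory spends in one image is open, so it never leaves that image.
\end{proof}

It follows that every solution of \eqref{BV} consists of rational functions on a commutative algebraic group, evaluated at $\exp(t\xi)$. In particular it is meromorphic on $\C$. (If some $x_{ij}$ vanish, the system splits into the lattices of subtrees, to which the proposition applies.) By \eqref{xi} and linearity we also obtain the following rule, valid up to a factor that is constant on each fiber:
\begin{equation}\label{rule}
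\text{for $\lambda\in\I_h^*$, the Hamiltonian $\lambda(P_b)$ corresponds to $\lambda|_{\I_{h-3}}$.}
\end{equation}

\section{Algebraic integrability}

In this section $S$ is an affine diagram. We show that $G$ acts freely on the general spectral sheaf and that the general fiber is one orbit. Then we compute $G$ and the closure of a trajectory.

\subsection{The general spectral sheaf}

\begin{lma}\label{casimir}
Let $f$ be holomorphic on a connected open subset of $(\C^*)^S$. If $\{f,H\}=0$ and $\partial f/\partial b_0=0$, then $f$ is a Casimir.
\end{lma}

\begin{proof}
Put $f_j=\{f,b_j\}$, so that $\sum k_jf_j/b_j=0$. Suppose that $f$ is constant in the direction of a vector $u$. Then so are the $f_j$, and $\sum k_jf_j(b)/(b_j+tu_j)=0$ for all $t$. For general $b$ the poles in $t$ are distinct, so $f_j=0$ whenever $u_j\ne0$. This gives $f_0=0$. If $f_j=0$, then $f$ is constant in the direction of the $j$-th column of $c$, so $f_i=0$ for all neighbors $i$ of $j$. The lemma follows because $S$ is connected.
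\end{proof}

\begin{lma}\label{smooth}
At most one irreducible factor of $P_b(v)\in\C[b,v]$ involves $v$, and it is simple. For general $b$ the affine curve $P_b=0$ is smooth (possibly empty).
\end{lma}

\begin{proof}
Fix $u\in\im c$ with all $u_i\ne0$. Since $k_0=1$ we can write $P_b=b_0P'+P''$, with $P',P''$ independent of $b_0$. Let $f(b,v)$ be a factor that does not involve $b_0$. It is homogeneous, and $f(b,0)$ is a monomial. The polynomial $P_b$ is conserved by the Volterra flow and has finitely many divisors with constant term $1$. So $f(b,v)/f(b,0)$ is conserved for each $v$, and is a Casimir by Lemma \ref{casimir}. It tends to $1$ along the line $b+tu$ as $t\to\infty$, so it equals $1$. This proves the first statement.

Hence, for general values of the $b_j$ with $j\neq0$, the polynomials $P'$ and $P''$ have finitely many common zeros. By Bertini's theorem, for general $b_0$ all singular points of $P_b=0$ are among them. Suppose that the general curve is singular. Then on some open set there is a singular point $v(b)$ that is holomorphic in $b$ and independent of $b_0$. The singular set is finite and conserved, so $v(b)$ is conserved. By Lemma \ref{casimir} it is constant along $b+tu$. Thus $P_{b+tu}(v(b))=0$ for all $t$. But the coefficient of $t^h$ is $\prod u_i^{k_i}\ne0$.
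\end{proof}

So the general $F$ is a line bundle on $C\setminus\ell$. Along $\ell$ it need not be one. When $S$ is a tree and $d\in\{0,2\}$, let $\hat F$ be the image of $V_-\otimes\OO$ in $F$. The element $-1\in\Gamma$ fixes $\ell$ and acts by opposite signs on the two summands of $F|_\ell=\coker A\oplus\coker B$, and $\hat F$ is the kernel of $F\to\coker A$. Hence $\hat F$ is intrinsic, and its formation commutes with tensoring by $\eta\in G$. Since $A$ is generically injective on $\ell$, elimination of $V_+$ gives
\[
\hat F=\coker\hat L,\qquad \hat L=Z^2D_--BD_+^{-1}A,\qquad \det L=Z^d\det D_+\det\hat L .
\]
Let $\hat C$ be the curve $\det\hat L=0$. For cycles, and for trees with $d=\pm1$, put $\hat F=F$ and $\hat C=C$.

\begin{lma}\label{infinity}
For general $b$ the sheaf $\hat F$ is a line bundle on $\hat C$.
\end{lma}

\begin{proof}
It suffices to show that the defining matrix has corank at most one at each point of $\ell$. For $d=\pm1$ this is Lemma \ref{kronecker}. For an odd cycle, $\det M$ is a binomial $\alpha X^n+\beta Y^n$ with $\alpha\beta\neq0$. For an even cycle it is a product of two general binomials of this kind, of degree $n/2$. In both cases its zeros are simple.

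Let $d\in\{0,2\}$. On $\ell$, the corank of $\hat L$ is that of $\left(\begin{smallmatrix}D_+&A\\ B&0\end{smallmatrix}\right)$. As $\ell$ is complete, the required property is an open condition on $D_+$. So it is enough to check it for one value, which need not be invertible. We take for $D_+$ the projection onto $\rho_0$. Let $A',B'$ be the blocks for the tree $S\setminus\{0\}$, which has $d=\pm1$. A vector $(\psi_0,\psi_+',\psi_-)$ in the kernel satisfies $A'\psi_-=0$. Moreover $\psi_-$ determines $\psi_0$, which determines $B'\psi_+'$. The corank is therefore at most $\dim\ker A'+\dim\ker B'$, which is $1$ by Lemma \ref{kronecker}.
\end{proof}

\begin{prp}\label{free}
For general $b$ the map $\Psi$ is injective.
\end{prp}

\begin{proof}
If $F\otimes\eta\cong F$, then $\hat F\otimes\eta\cong\hat F$. By Lemma \ref{infinity} and (P3), $\eta$ is trivial on $\hat C/\Gamma$. Unless $d=2$ we have $\hat C=C$, and we are done. If $d=2$, Table 2 and \eqref{klein} show that $\I_{h-5}=\I_{h-3}$. The groups $G$ and $\Pic^0(\hat C/\Gamma)$ then have the same dimension, so restriction is an isomorphism by (P2).
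\end{proof}

\subsection{The general fiber}

\begin{prp}\label{fiber}
The system $(\K,\mu)$ is Liouville integrable, and $\Psi$ is an isomorphism of $G^\circ$ onto the general fiber of $\mu$.
\end{prp}

\begin{proof}
By Propositions \ref{linear} and \ref{free}, the general orbit has dimension $g$, which is half the rank. The components of $\mu$ include a full set of Casimirs. This needs proof only in the quotient cases, where the corank is one. There, deleting two suitable nodes with mark $1$ leaves a tree with $d=0$. By Lemma \ref{degree}, $P_b$ has a non-zero coefficient in degree $h-2$. It is quadratic in $b$, and is a Casimir by \eqref{rule}. So the system is Liouville integrable.

By generic smoothness, the general fiber is smooth of dimension $g$ and the Hamiltonian vector fields span all its tangent spaces. Its connected components are thus orbits. Trajectories in $\RR^\times/T$ lift to $\K$, since $D^{-1}\dot D$ depends only on $\kappa(b)$. Hence $\Psi$ is a bijective morphism onto a component, and so an isomorphism.

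It remains to prove connectedness. Let $b,b'$ be general points of two components of a general fiber, with spectral sheaves $F,F'$. The lemmas above apply to both points. We claim that $F'\cong F\otimes\eta$ for a line bundle $\eta$ on $C'$, which has degree zero on $\ell/\Gamma$ if this is a component.

\emph{Cycles, and trees with $d=\pm1$.} Here $F$ and $F'$ are line bundles, and both restrict to $\coker M$ on $\ell$. So $F'\otimes F^{-1}$ is equivariantly trivial on $C\cap\ell$, and descends by (P3).

\emph{Trees with $d=0$.} The finite set $C\cap\ell$ does not depend on $b$. By continuity, neither do the characters of the stabilizers on the fibers of $\hat F$. Hence $\hat F'\cong\hat F\otimes\eta$. The quotient of the line bundle $\hat F$ by $ZF$ is $\coker B|_\ell$, whose Fitting ideal $I=(Z,\det B)$ does not depend on $b$. Therefore $F(-1)\cong ZF=I\hat F$, and likewise for $F'$. The claim follows.

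\emph{Trees with $d=2$.} On $\ell$ the matrix $M$ has constant corank $2$. Its kernel and cokernel are canonically the kernel and cokernel of $Z:F(-1)\to F$, and likewise for $F'$. Call a local isomorphism $F\to F'$, not necessarily equivariant, \emph{framed} if it induces the identity on both.

Let $\phi:\ker M\to\coker M$ be the map induced by $D$. At each point its kernel is isomorphic to that of $\hat L$, so $\phi$ vanishes nowhere. Since $b'-b\in\im c$, we have $D'-D=E(Q)$ for some $Q$. Now $XE(Q)=MQM_2-M_2QM$, and similarly for $YE(Q)$. So $D'$ induces the same map $\phi$.

Near a point of $\ell$, choose frames independent of $Z$ in which $-M=\diag(\Id,0,0)$ and $\phi=\diag(1,*)$. Row and column operations congruent to the identity modulo $Z$ bring both $L$ and $L'$ to the form $\diag(\Id,Z,\det L/Z)$. Thus framed isomorphisms exist locally, and locally $F\cong\OO_\ell\oplus\OO_{C_1}$, where $C_1\supset\ell$ is the curve $\det L/Z=0$. A framed automorphism fixes the first generator, which $Z$ kills, and fixes the second modulo $ZF$. It is therefore multiplication by a unit in $1+Z\OO_{C_1}$. So the framed isomorphisms form an equivariant torsor under the kernel of $\OO_{C_1}^*\to\OO_\ell^*$. This means that $F'$ is the tensor product of $F$ with an equivariant line bundle on $C_1$ that is equivariantly trivial on $\ell$. That bundle descends by (P3), and it extends from $C_1/\Gamma$ to the thickening $C'$ because $H^2$ of a coherent sheaf on a curve vanishes. The claim is proved.

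Finally let $C_a\ne\ell$ be a component of $C$. By Lemma \ref{smooth}, for the generic point $b$ these components are conjugate over $\C(b)$. So for general $b$ the Euler characteristic of $F|_{C_a}$ modulo torsion depends neither on $a$ nor on $b$. It follows that $\pi^*\eta$ has degree zero on $C_a$. Hence $\eta\in G$, and $\eta\in G^\circ$ by Proposition \ref{inverse}. So $b'$ lies in the orbit of $b$.
\end{proof}

We call a coefficient of $P_b$ \emph{low} if it belongs to an invariant of degree at most $h-3$. By \eqref{rule} and the proposition, the low coefficients are algebraically independent over the field of Casimirs, and the other coefficients are Casimirs.

\subsection{The groups}

The next proposition completes the proof of part (a).

\begin{prp}\label{groups}
For general $b$ the group $G$ is the one in Table 1.
\end{prp}

\begin{proof}
The curve $C'$ is smooth outside $\ell/\Gamma$, and we know that $\dim G=g$. By (P1) we have to find the components of $C'$ and the way they meet. For a tree, $\ell$ is a component exactly when $d\ne0$.

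\emph{The cycle.} Here $C$ is smooth and $P_b=p(z)+\alpha X^n+\beta Y^n$. The function $\alpha X^n-\beta Y^n$ has square $p^2-4\alpha\beta z^n$ on $C$, which gives the entry in the table.

\emph{The linear groups.} For $B_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$ the group $\Gamma$ is large, so $P_b=p(z)$. The roots of $p$ are simple and non-zero, and each gives a component whose affine part is $\C^*$. In the first two cases $\deg p=\lfloor n/2\rfloor$ by Lemma \ref{degree}, and all ends of these components lie at one point. The toric rank is then $\lfloor n/2\rfloor$. For $D_{n+1}^{(2)}$ we have $\deg p=\lfloor(n+1)/2\rfloor$, and all components, including $\ell/\Gamma$ when $n$ is even, join the same two points. The toric rank is again $\lfloor n/2\rfloor$. For $G_2^{(1)}$ the polynomial $P_b$ has degree at most $4$, so it is constant and the toric rank is $0$. In each case the remaining dimension is unipotent.

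In all other cases we show that $P_b=\alpha(y-q(z))$ with $\alpha\ne0$, and we find $\deg R$.

\emph{The diagram $C_n^{(1)}$.} Each weight in $\Z/2n$ occurs once in $V$, and $M_1$ shifts the weights cyclically. It has one entry for each of the $2n$ oriented edges, and these entries are non-zero because $W$ is irreducible. So $\alpha=\det M_1\ne0$. For $n$ odd this gives $\deg R=n+1$. For $n$ even, $\det A$ and $\det B$ are semi-invariants of degree $n$ that contain $X^n$ and whose product is invariant. The top part of $P_b$ is therefore $\alpha(X^n\pm Y^n)^2=\alpha(y\pm2z^{n/2})$. The next coefficient of $q$ is low, hence non-zero, and $\deg R=n$.

\emph{The diagrams $A_{2n+1}^{(2)}$ and $D_{n+2}^{(1)}$.} They contain $C_n^{(1)}$, so $\alpha\ne0$, as in the proof of Lemma \ref{degree}. Let $n$ be even. Then $\deg P_b\le2n$. The subtree $(1,1),2^{n-1}$ has $d=0$ and lacks the weight $n$, so the top part of its polynomial is a non-zero multiple of $z^{n/2}$. Hence for general $b$ we have $\deg q=n/2$, the leading coefficient of $q$ is not $\pm2$, and $\deg R=n+1$. Let $n$ be odd. For $A_{2n+1}^{(2)}$ we have $\deg q=(n-1)/2$ and $\deg R=n+1$. For $D_{n+2}^{(1)}$, the only semi-invariant of degree $n+1$ is $(XY)^{(n+1)/2}$. So the top part of $P_b$ is a non-zero multiple of $z^{(n+1)/2}$, and $\deg R=n+2$.

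\emph{The five remaining diagrams.} For $F_4^{(1)}$ and $E_6^{(1)}$ the top part $\pm\det A\det B$ is a non-zero multiple of $y$ and of $z^2$, respectively. For $E_6^{(2)}$ and $E_7^{(1)}$ we delete one, respectively two, leaves with mark $1$. Lemma \ref{degree} then shows that the top part is again a non-zero multiple of $y$, respectively $z^2$. All other coefficients are low. For $E_8^{(1)}$ we have $\deg P_b\le28$, so $P_b$ is a combination of $1,z,y,z^2$, and all four coefficients are low. In each case $q$ is a general polynomial of the stated degree, and $\deg R=2\deg q+2$.

By \eqref{klein} the affine part of $C'$ is the smooth curve $s^2=R(z)$. Let $\gamma$ be its genus. For the entries $J$ of the table we found $\gamma=g$, so $G=J$. For the other entries $\deg R$ is even and there are two points at infinity. If $d\ne0$, both lie on the rational component $\ell/\Gamma$. If $d=0$ they are identified in $C'$, because the top part of $P_b$ vanishes on a single orbit. So $G$ modulo its unipotent radical is $J_\infty$, of dimension $\gamma+1$. This equals $g$, except for $E_8^{(1)}$, where the radical is $\C$. In that case $3\ell\subset C$, and by (P2) we get a surjection
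\begin{equation}\label{additive}
G\to\Pic^0(3\ell/\Gamma)\cong\C .
\end{equation}
It cannot factor through $J_\infty$, so it splits off the radical.
\end{proof}

\subsection{Density of the trajectories}

We use the following semicontinuity principle: for an algebraic vector field, the dimension of the Zariski closure of a trajectory is largest for very general initial points in a given irreducible subvariety. Indeed, in an affine chart the Hilbert function of the closure is given by the ranks of the linear maps $f\mapsto(f,\dot f,\ddot f,\dots)$, evaluated at the initial point, and ranks are lower semicontinuous.

\begin{lma}\label{pell}
For $A_{2n+1}^{(2)}$ with $n$ odd, and for $E_6^{(2)}$, $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, no proper algebraic subgroup of a very general $J_\infty$ maps onto $J$.
\end{lma}

\begin{proof}
Such a subgroup would split the extension up to isogeny. The class of the extension, which is the difference of the two points at infinity \cite{Ser}, would then be torsion. In these cases $q$ is a general polynomial of its degree. So it suffices to exclude that this class has a fixed order $e$ for a Zariski dense set of $q$.

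For such $q$ there are polynomials $f_1,f_2$ of degree at most $e$, not both zero, with $f_1-f_2\sqrt R=O(z^{-e})$ at infinity. This is a closed condition on $q$ as long as $\deg R=2\gamma+2$. It therefore holds for $q=z^{\deg q}$. The corresponding polynomials $R$ are, in order,
\[
z^n(1-4z),\quad z^3(1+z),\quad z^3(1+z),\quad z^4(1+z^2),\quad z^5(1+z),\quad z^5(1+z).
\]
The polynomial $f_1^2-Rf_2^2$ is bounded at infinity, hence constant, and it is non-zero because $R$ is not a square. Clearly $f_2\ne0$, so $\deg f_1=\deg f_2+\gamma+1$. From $2f_1f_1'=f_2(R'f_2+2Rf_2')$ we see that $f_1'/f_2$ is a polynomial of degree $\gamma$. It vanishes at $0$ to order at least $r-1$, where $r$ is the order of $R$ at $0$. But $r>\gamma+1$ in all six cases.
\end{proof}

\begin{prp}\label{dense}
For very general $b$, the subgroup $\exp(\C\xi)$ is Zariski dense in~$G$.
\end{prp}

\begin{proof}
Whenever $G$ has a factor $\C$ we have $3\ell\subset C$, and by \eqref{xi} the image of $\xi$ under \eqref{additive} is non-zero. A semi-Abelian variety and $\C$ have no common quotient. So it suffices to prove density modulo the unipotent radical. This settles $G_2^{(1)}$.

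For $B_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$, the components of $C$ are conics $XY=\lambda Z^2$ and possibly $\ell$, which we label $\lambda=\infty$. All pass through $(1:0:0)$ and $(0:1:0)$. Each component identifies the fibers of $\pi^*\eta$ at these two points, and comparing the identifications gives a homomorphism from $G$ to $(\C^*)^m/\C^*$, where $m$ is the number of components. Since $\xi$ is the class of $Z^2/(XY)$, the image of $\exp(t\xi)$ is $(e^{t/\lambda})_\lambda$. The finite $\lambda$ are the roots of $p$ in the cyclic case, and their square roots in the dihedral case. The roots are algebraically independent functions of $b$, because the non-leading coefficients of $p$ are low, apart from one non-constant Casimir in the quotient case, where the leading coefficient is constant. Hence for very general $b$ the differences of the numbers $1/\lambda$ span a $\mathbb Q$-vector space of dimension $\lfloor n/2\rfloor$. This is the toric rank of $G$, as required.

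Setting some $x_{ij}$ equal to zero gives the following specializations, none of which changes $g$:
\begin{gather*}
A_{n-1}^{(1)}\to D_n^{(2)},\qquad C_n^{(1)}\to A_{2n-2}^{(2)},\qquad D_{n+2}^{(1)}\to A_{2n+1}^{(2)},\\
A_{2n+1}^{(2)}\to C_n^{(1)}\quad(n\text{ even}).
\end{gather*}
By semicontinuity only the six cases of Lemma \ref{pell} remain, and for these it is enough to prove density in $J$.

The holomorphic differentials $f(z)\,dz/s$, $\deg f<\gamma$, are proportional to the residues of $f\,dX\wedge dY/P_b$. So the image of $\xi$ in the Lie algebra of $J$ is a non-zero multiple of $f\,dz/s\mapsto f(0)$. This settles the case $\gamma=1$. For $A_{2n+1}^{(2)}$ with $n$ odd, the curves and this functional are the same as for $C_n^{(1)}$, where density is already known.

For the three diagrams with $\gamma=2$, regard $R$ as a binary sextic and let $q$ run through the polynomials of degree at most $2$ for which $R$ is not a square. We get a family of integral curves of arithmetic genus $2$, and the functional defines a vector field on its relative $\Pic^0$. By semicontinuity it suffices to find one member in which the trajectory of the origin is dense. For $E_6^{(1)}$ and $E_7^{(1)}$ take a very general $q$ of degree $1$. The group is then the $J_\infty$ of $E_6^{(2)}$ or $F_4^{(1)}$, and Lemma \ref{pell} applies. For $E_8^{(1)}$ take $q=1$; the Jacobian of $s^2=z^5+1$ is well known to be simple.
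\end{proof}

This proves part (c). Indeed, the closure of a very general trajectory is birational to $G$. If the lattice is a.c.i.\ for some choice of first integrals, this closure is also birational to an Abelian variety. Since an Abelian variety contains no rational curves, $G$ must then be complete, that is, $G=J$.

\section{Painlev\'e analysis}

We finally determine the missing divisor when $S$ is of type $D^{(1)}$ or $E^{(1)}$. Then $\K=(\C^*)^S$, so the $b_i$ are rational functions on $G$. Instead of computing Kowalevski exponents, as is done in \cite{FV} for the cycle, we find the principal balances from the Poisson structure.

\begin{lma}\label{balance}
Let $b$ be general. For each component of $G\setminus G^\circ$ there is a node $i$ such that, along this component, $b_i$ has a double zero, the $b_j$ with $j$ adjacent to $i$ have a simple pole, and the other $b_j$ have neither a zero nor a pole.
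\end{lma}

\begin{proof}
Replace the base of $\mu$ by an \'etale cover of a dense open subset, over which $\mu$ has a section. After shrinking it, the groups $G$ form a smooth group scheme $\mathcal G$, and $\Psi$ identifies an open subset $\mathcal G^\circ$ with the pull-back of $\K$. The Poisson bivector is rational on $\mathcal G$ and is preserved by the Hamiltonian vector fields. Their flows are complete and transitive on the fibers of $\mathcal G$, so the bivector has no poles.

Consider a general point of a component of $\mathcal G\setminus\mathcal G^\circ$ that dominates the base, and let $\tau$ be a local equation of the component. Write $b_i=\tau^{r_i}\beta_i$, with units $\beta_i$. We have $\sum k_ir_i=0$ because $H$ is constant on fibers. The $r_i$ are not all zero, since the fibers of $\mu$ are closed in $\K$. With $\lambda_i=\{\tau,\log\beta_i\}$ we get, for all $i$ and $j$,
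\[
x_{ij}=\{\log b_i,\log b_j\}=\frac{r_i\lambda_j-r_j\lambda_i}{\tau}+O(1).
\]
So $r_i+r_j\le1$ on every edge. Call the edge \emph{polar} if equality holds. The matrix of residues has rank at most two, and its non-zero entries are at the polar edges. Two disjoint polar edges in a tree would give a non-zero $4\times4$ Pfaffian. Hence the polar edges form a star.

By Proposition \ref{dense} the Volterra field is not tangent to the component. The equation $\dot b_i/b_i=\sum_l k_lx_{il}$ then shows that $r_i=0$ for every node outside the star. If $r_i>0$, all edges at $i$ are polar. Otherwise a neighbor $j$ along a non-polar edge would have $r_j<0$, so $i$ and $j$ would both lie on the star, and so would the edge between them.

Choose $i$ with $r_i>0$. Suppose that the star has at least two edges and that its center is a node $j\ne i$. All ends of the star have the same order $r_i>0$, so they are leaves of $S$, with mark $k_j/2$. Then $\sum k_lr_l\ge k_jr_i+k_j(1-r_i)>0$, a contradiction. So the star consists of all edges at $i$. The marks of the neighbors of $i$ add up to $2k_i$, so $k_ir_i+2k_i(1-r_i)=0$. Thus $r_i=2$, and the neighbors have order $-1$.
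\end{proof}

Let $\D_i$ be the reduced sum of the components that belong to the node $i$. We can now prove part (b).

\begin{thm}
For $S$ of type $D^{(1)}$ or $E^{(1)}$, the general fiber of $\mu$ is $G\setminus\bigcup_{i\in S}\D_i$. The divisors $\D_i$ have no common components, $\D_i$ is algebraically equivalent to the pull-back of $k_i\Theta$, and
\begin{equation}\label{div}
\operatorname{div}(b_i)=2\D_i-\sum_{j\text{ adjacent to }i}\D_j .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{balance}, only the classes remain to be found. The group $G$ is $J$, or the $\C^*$-bundle of an algebraically trivial line bundle on $J$, or the product of such a bundle with $\C$. So every line bundle on $G$ is pulled back from $J$ and has a well defined class in the N\'eron--Severi group of $J$. Decomposing a section under $\C^*$ and in powers of the coordinate on $\C$ shows that an effective divisor has an effective class.

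The N\'eron--Severi group is torsion free, and the kernel of the affine Cartan matrix is spanned by the marks. Hence \eqref{div} gives $[\D_i]=k_i\delta$, where $\delta=[\D_0]$. The divisor $\sum\D_i$, of class $h\delta$, is the reduced divisor underlying $\sum_\rho\Theta_\rho$. Since $S$ is the whole McKay graph, the latter has class $h[\Theta]$ by Lemma \ref{class}. Thus $\delta\neq0$ and $h([\Theta]-\delta)$ is effective. On an Abelian variety, a class with an effective multiple is effective. So a translate of $\Theta$ is a sum of effective divisors of classes $\delta$ and $[\Theta]-\delta$. As $\Theta$ is reduced and irreducible, $\delta=[\Theta]$.
\end{proof}

\section{Examples: $D_4^{(1)}$ and $G_2^{(1)}$}

For these two diagrams the theorem can be checked by hand. In $D_4^{(1)}$ let $0,\dots,3$ be the leaves and $4$ the center, and take $c_{i4}=1$. Then
\[
\dot b_i=\frac2{b_4}\quad(0\le i\le3),\qquad \dot b_4=-\sum_{i=0}^3\frac1{b_i},\qquad H=b_0b_1b_2b_3b_4^2 .
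\]
On a fiber we can write $b_i=u-e_i$, with constants $e_i$, and $b_4=1/w$. The fiber is the part $w\ne0$ of the elliptic curve $Hw^2=\prod(u-e_i)$, and the flow $\dot u=2w$ is linear. The four branch points are $\D_0,\dots,\D_3$. The two points at infinity form $\D_4$, which has degree $k_4=2$. Removing one leaf gives $A_5^{(2)}$ and a cubic, which is still elliptic. Removing two gives $C_2^{(1)}$ and a conic, with $G=\C^*$.

In $G_2^{(1)}$ let the nodes $0,1,2$ have marks $1,2,3$, and take $c_{01}=c_{21}=1$. The equations are $\dot b_0=\dot b_2=2/b_1$ and $\dot b_1=-1/b_0-3/b_2$. The fiber $b_2-b_0=\alpha$, $H=\alpha^2\beta$ is the single trajectory
\[
b_0=\frac{\alpha t^2}{\beta-t^2},\qquad b_1=\frac{(\beta-t^2)^2}{\alpha\beta t},\qquad b_2=\frac{\alpha\beta}{\beta-t^2}.
\]
It is the additive group with the three points $0,\pm\sqrt\beta$ removed.

\begin{thebibliography}{99}

\bibitem{AvM} Adler, M. and van Moerbeke, P., \emph{The Toda lattice, Dynkin diagrams, singularities and Abelian varieties}, Invent. Math. \textbf{103} (1991), 223--278.

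\bibitem{ARS} Auslander, M., Reiten, I. and Smal{\o}, S., \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{Bea} Beauville, A., \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{Bog} Bogoyavlensky, O. I., \emph{Integrable discretizations of the KdV equation}, Phys. Lett. A \textbf{134} (1988), 34--38.

\bibitem{BLR} Bosch, S., L\"utkebohmert, W. and Raynaud, M., \emph{N\'eron models}, Springer-Verlag, 1990.

\bibitem{DF} Damianou, P. A. and Fernandes, R. L., \emph{From the Toda lattice to the Volterra lattice and back}, arXiv:math-ph/0202037.

\bibitem{DK} Damianou, P. A. and Kouzaris, S. P., \emph{Bogoyavlensky--Volterra and Birkhoff integrable systems}, arXiv:math-ph/0608051.

\bibitem{FV} Fernandes, R. L. and Vanhaecke, P., \emph{Hyperelliptic Prym varieties and integrable systems}, Comm. Math. Phys. \textbf{221} (2001), 169--196; arXiv:math-ph/0011051.

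\bibitem{Gav} Gavrilov, L., \emph{Generalized Jacobians of spectral curves and completely integrable systems}, arXiv:solv-int/9810001.

\bibitem{GI} George, T. and Inchiostro, G., \emph{Dimers and Beauville integrable systems}, arXiv:2207.09528.

\bibitem{Gri} Griffiths, P. A., \emph{Linearizing flows and a cohomological interpretation of Lax equations}, Amer. J. Math. \textbf{107} (1985), 1445--1484.

\bibitem{Ino} Inoue, R., \emph{The matrix realization of affine Jacobi varieties and the extended Lotka--Volterra lattice}, arXiv:math-ph/0306030.

\bibitem{IVY} Inoue, R., Vanhaecke, P. and Yamazaki, T., \emph{Algebraic integrable systems related to spectral curves with automorphisms}, arXiv:1312.4208.

\bibitem{KM} Kac, M. and van Moerbeke, P., \emph{On an explicitly soluble system of nonlinear differential equations related to certain Toda lattices}, Adv. Math. \textbf{16} (1975), 160--169.

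\bibitem{Kac} Kac, V. G., \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KO} Kenyon, R. and Okounkov, A., \emph{Planar dimers and Harnack curves}, arXiv:math/0311062.

\bibitem{McK} McKay, J., \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37} (1980), 183--186.

\bibitem{Mos} Moser, J., \emph{Three integrable Hamiltonian systems connected with isospectral deformations}, Adv. Math. \textbf{16} (1975), 197--220.

\bibitem{Ser} Serre, J.-P., \emph{Algebraic groups and class fields}, Springer-Verlag, 1988.

\end{thebibliography}
\end{document}
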